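\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\noindent
{\bf The Least Possible Cycle-to-Cycle Combustion Fluctuations in a Stochastic Two Fluid Model of Spark Ignition Engines}

\vspace{1cm}

\noindent
We ask how small the variance of burned fuel mass can be in a fuel-air engine model with sharp ignition limits and injection noise of amplitude $\gamma$, when the injection may depend in any way on the past. We prove an explicit lower bound, valid for every controller and every noise level, and we find the optimum for weak noise. It equals $\gamma^2$ to leading order in a moderately lean mixture, is of order $\gamma\sqrt{\log(1/\gamma)}$ at the lean limit, and is of order one beyond it. The leading constants are found outside two narrow transition windows. The amplification of noise in lean combustion, seen earlier in simulations with constant feed, therefore cannot be removed by feedback. Smooth combustion curves are also treated.

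\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\noindent
Cyclic variability restricts the use of lean and diluted mixtures in spark ignition engines (Heywood 1988). Daw {\em et al.} (1996, 1998) described it by a noisy map in which residual gas couples successive cycles. Litak {\em et al.} (2005) studied a two fluid version with sharp ignition limits and a random fuel feed. Their simulations, made with a constant mean feed, showed that weak injection noise can cause large fluctuations of burned mass, above all in a lean mixture.

Much later work has tried to suppress these fluctuations by feedback. Davis {\em et al.} (1999) used the anticorrelation of consecutive cycles to correct the next injection. He and Jagannathan (2005) and Vance {\em et al.} (2008) built neural network controllers with bounded closed loop signals. The work closest to ours is that of Maldonado {\em et al.} (2021, 2022), who optimised the fuel amount one cycle ahead and traded extra fuel for lower variability. These studies assess particular controllers. We know of no lower bound on the fluctuations which holds for all of them.

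Here we prove such a bound for the model of Litak {\em et al.} and construct controllers which attain the weak noise optimum. Their numerical observation thus becomes a sharp law, valid for every injection strategy. Two classical ideas are used. One is the cancellation of the predictable part of an output, from minimum variance control (\AA str\"om 1970). The other is the balance between a safety margin and a rejection probability, from the choice of a process mean in filling problems (Hunter and Kartha 1977). The new difficulty is that here the rejection threshold moves with all earlier outputs. We handle it by an exact identity for the variance (Eq.~\ref{identity}).

The model and the admissible strategies are defined in Sec.~2. The results and their proofs are given in Sec.~3, and Sec.~4 contains conclusions. No simulations are used.

\section{Two fluid model with controlled injection}

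\noindent
We measure air by the mass of fuel it can burn and take the fresh air feed as the unit. For 200~mg of air and the stoichiometric ratio 14.63, this unit is 13.67~mg of fuel. Let $a_i$ and $f_i$ be the air and fuel present in cycle $i$, and let $Q_i$ be the burned fuel mass. The mass balance is
\begin{equation}\label{model}
a_i=1+\alpha(a_{i-1}-Q_{i-1}),\qquad
f_i=\alpha(f_{i-1}-Q_{i-1})+v_i+\gamma\xi_i .
\end{equation}
Here $\alpha$ is the residual gas fraction, $v_i$ is the commanded feed, and the $\xi_i$ are independent standard normal variables. We write $\varphi$ and $\Phi$ for their density and distribution function. The cycle fires, with $Q_i=\min(f_i,a_i)$, if
\begin{equation}\label{window}
\ell<\frac1{\lambda_i}=\frac{f_i+\beta\alpha Q_{i-1}}{a_i+\beta\alpha Q_{i-1}}<R .
\end{equation}
Otherwise it misfires and $Q_i=0$.

For $\beta=1$, $\ell=1/1.3$ and $R=1/0.6$, this is the model of Litak {\em et al.} (2005), with the misprints in their Eqs.~3 and 5 corrected according to mass balance. For $\beta=0$ only unburned gas enters the equivalence ratio, as in Daw {\em et al.} (1998). We treat both cases and assume $0<\alpha<1/2\le\ell<1<R$. The engine starts filled with air: $a_{-1}=A$, $f_{-1}=0$, and $Q_i=0$ for $i<0$. The derived constants are listed in Tab.~1.

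\begin{table}[ht]
\caption{Derived constants of the model.}
\begin{center}
\begin{tabular}{c|c}
\hline
largest air mass & $A=1/(1-\alpha)$\\
bounds on the ignition threshold & $\tau=(\ell-\alpha)A$, \ $T=\ell A$\\
width of the lean burning range & $h=1-\ell$\\
memory coefficients & $c_1=\ell\alpha+\beta\alpha h$, \ $c_k=\ell\alpha^k$ $(k\ge2)$\\
total memory & $c=\sum_{k\ge1}c_k<1$\\
recovery coefficients & $\rho=(1-\beta)\alpha h$, \ $\omega=\beta\alpha^2h$\\
deterministic lean limit & $q_c=T/(1+c)<1$\\
cost factor of a misfire & $K=1+c_1^2/(1-\rho^2)<2$\\
\hline
\end{tabular}
\end{center}
\end{table}

Eq.~\ref{model} gives $a_i=A-\sum_{k\ge1}\alpha^kQ_{i-k}$. The lean condition in Eq.~\ref{window} therefore reads $f_i>t_i$, where
\begin{equation}\label{threshold}
t_i=\ell a_i-\beta\alpha hQ_{i-1}=T-\sum_{k\ge1}c_kQ_{i-k}.
\end{equation}
By induction, $0\le Q_i\le a_i$, $1\le a_i\le A$, $\tau\le t_i\le T$ and $a_i-t_i\ge h$. The rich condition holds whenever $f_i<Ra_i$. Put $\eta_i=f_i-t_i$ and $y_i=Q_i-t_i$. There are three cases:
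\begin{itemize}
\item if $\eta_i\le0$, the cycle misfires;
\item if $0<\eta_i\le h$, it fires with $Q_i=f_i$ and $y_i=\eta_i$;
\item if $\eta_i>h$, it either misfires or fires with $y_i\ge h$.
\end{itemize}
With the backward shift $B$ and $c(B)=\sum c_kB^k$, we also have
\begin{equation}\label{filter}
y=(1+c(B))Q-T,\qquad 1+c(B)=\frac{1-\rho B-\omega B^2}{1-\alpha B}.
\end{equation}

A {\em strategy} chooses the real number $v_i$ as any measurable function of the past $\F_i$. The past contains all $\xi_j$ with $j<i$ and any independent random numbers. There is no fuel budget. Choosing $v_i$ is equivalent to choosing the {\em aim} $w_i$ in $f_i=w_i+\gamma\xi_i$. A strategy has {\em load} $q$ and {\em variance} $V$ if
\begin{equation}
\lim_{N\to\infty}\frac1N\sum_{i<N}\E Q_i=q,\qquad
\limsup_{N\to\infty}\frac1N\sum_{i<N}\E(Q_i-q)^2=V .
\end{equation}
Let $V_*(q)$ be the infimum of $V$ over all strategies with load $q$.

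\section{Least oscillations of burned fuel mass}

\noindent
Our first result holds at every noise level. Write $x_+=\max(x,0)$.

\begin{theorem}
For $0<\kappa\le h$ put $s=(\kappa/\tau-c/2)_+$ and
\[
g(\kappa)=\kappa-\sup_{\mu\in\mathbb R}\E\big[(\kappa-\mu-\gamma\xi)\,1_{\{0<\mu+\gamma\xi<\kappa\}}\big].
\]
Every strategy with load $q>0$ satisfies
\begin{equation}\label{bound}
(1+c+s)\,V\ \ge\ q\,\big[g(\kappa)-(1+c)(q-q_c)\big].
\end{equation}
This holds for any distribution of the independent, identically distributed $\xi_i$.
\end{theorem}

As an example, take the parameters of Litak {\em et al.} with $\alpha=0.08$. Then $c\approx0.0854$, $\tau\approx0.749$ and $q_c\approx0.770$, or 10.5~mg. Let $q=q_c$ and $\gamma=0.1q_c$, and choose $\kappa=\sqrt{2\pi}\gamma<h$. Bounding the normal density by its maximum gives $g\ge\kappa/2$, and Eq.~\ref{bound} gives $V/q^2\ge0.096$. So 10\% injection noise forces at least 30\% variation of burned mass, whatever the controller does.

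To describe the optimum for weak noise, define
\begin{gather*}
z=\frac{(1+c)(q-q_c)}{\gamma},\qquad p=\Phi(-z),\\
z_1=\sqrt{2\log(1/\gamma)},\qquad z_2=2\sqrt{\log(1/\gamma)},\qquad
q_1=q_c+\frac{\gamma z_1}{1+c}.
\end{gather*}
Note that $\Phi(-z_1)\asymp\gamma/z_1$ and $\Phi(-z_2)=o(\gamma^2)$, where $\asymp$ means that the ratio lies between two positive constants.

\begin{theorem}
Fix $q_0>0$. Let $\gamma\to0$, with $q\in[q_0,1-q_0]$ allowed to depend on $\gamma$.
\begin{enumerate}
\item[(a)] If $q\le q_1$, then $V_*(q)=q(q_1-q)+O(\gamma/z_1)$.
\item[(b)] If $z>z_1$, $z^2-z_1^2\to\infty$ and $p/\gamma^2\to\infty$, then $V_*(q)=(1+o(1))Kq_c^2\,p$.
\item[(c)] If $z-z_2\to\infty$, then $V_*(q)=(1+o(1))\gamma^2$.
\item[(d)] Uniformly over all these loads,
\[
V_*(q)\asymp q(q_1-q)_++\Phi(-\max(z,z_1))+\gamma^2 .
\]
\end{enumerate}
\end{theorem}

For $\beta=1$ the constant is $K=1+\alpha^2$. At the deterministic lean limit, (a) gives
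\begin{equation}\label{limitlaw}
V_*(q_c)=(1+o(1))\,\frac{q_c}{1+c}\,\gamma\sqrt{2\log(1/\gamma)},
\end{equation}
so the least possible amplification $V_*/\gamma^2$ diverges.

Below, $C$ and the implied constants depend only on $\alpha,\ell,R,q_0$. The symbol $\ee$ denotes any quantity bounded by $C\exp(-1/(C\gamma^2))$.

\paragraph{Proof of Theorem 1.}
In all lower bounds we fix a strategy and write $\av X=\lim N^{-1}\sum_{i<N}\E X_i$. The limit is taken along a subsequence on which the countably many bounded averages that we need converge. These averages are invariant under shifts of $i$. It suffices to bound $\av{(Q-q)^2}$, which we again call $V$.

Multiply $y_i=Q_i+\sum c_kQ_{i-k}-T$ by $Q_i$ and average. Since
$\av{Q_iQ_{i-k}}=\av{Q^2}-\frac12\av{(Q_i-Q_{i-k})^2}$, we obtain the identity
\begin{equation}\label{identity}
(1+c)\big[V+q(q-q_c)\big]=\av{Qy}+\frac12\sum_{k\ge1}c_k\av{(Q_i-Q_{i-k})^2}.
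\end{equation}
Let $\sigma_i^2$ be the variance of $Q_i$ given $\F_i$. Both $V$ and each $\av{(Q_i-Q_{i-k})^2}$ are at least $\av{\sigma^2}$. Add $sV$ to Eq.~\ref{identity} and use $c/2+s\ge\kappa/\tau$:
\begin{equation}\label{step}
(1+c+s)V+(1+c)q(q-q_c)\ge\av{Qy+(\kappa/\tau)\sigma^2}.
\end{equation}

Now condition on $\F_i$. Let $\chi$ be the indicator of firing, $P=\E\chi$ and $m=\E Q$. If $P=0$, the integrand has zero mean and $m=0$. Otherwise, given firing, $Q$ and $y>0$ differ by a constant and so have nonnegative covariance. Hence
\[
\E[Qy]\ge m\,\E[y\mid\chi=1]\ge m\,\E[y\chi],\qquad
\sigma^2\ge m(1-P)\,\E[Q\mid\chi=1]\ge m(1-P)\tau .
\]
The conditional mean of the integrand in Eq.~\ref{step} is thus at least $m\,\E[y\chi+\kappa(1-\chi)]$. By the three cases of Sec.~2, the variable $y\chi+\kappa(1-\chi)$ equals $\eta$ when $0<\eta<\kappa$ and is at least $\kappa$ otherwise. Its mean is therefore at least $g(\kappa)$. Since $\av m=q$, Eq.~\ref{bound} follows. \qed

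\paragraph{Proof of Theorem 2: lower bounds.}

{\em Step 1: part (a).} Take $\kappa=\min(h,c\tau/2)$, so that $s=0$. With $\eta=\gamma(\zeta+\xi)$,
\[
g(\kappa)=\inf_\zeta\big\{\E\min(\eta_+,\kappa)+\kappa\Phi(-\zeta)\big\}.
\]
Let $z_0>0$ solve $\kappa\varphi(z_0)=\gamma$. Then $z_0=z_1+O(1/z_1)$. For $\zeta<0$ the expression in braces is at least $\kappa/2$. For $0\le\zeta\le z_0$ its first term is at least $\gamma\zeta-\ee$, and its second is at least $\kappa\varphi(z_0)(z_0-\zeta)=\gamma(z_0-\zeta)$. For $\zeta>z_0$ the first term is at least $\gamma z_0-\ee$, because it increases with $\zeta$. Thus $g\ge\gamma z_1-O(\gamma/z_1)$, and Theorem 1 gives
\begin{equation}\label{lowa}
V\ge q(q_1-q)-O(\gamma/z_1).
\end{equation}

{\em Step 2: the noise floor.} The burned mass is $0$, $f_i$ or $a_i$, so $|Q_i-q|\ge\min(|f_i-q|,q_0)$. The normal density is symmetric and unimodal, so $\E\min((x+\gamma\xi)^2,q_0^2)$ is least at $x=0$. Hence
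\begin{equation}\label{floor}
V\ge(1-o(1))\gamma^2 .
\end{equation}

{\em Step 3: unavoidable misfires.} Suppose $z\le3z_1$, and put $z_*=\max(z,z_1)$. Let $M_i$ be the indicator of a misfire and $p_i=\E[M_i\mid\F_i]$. Then $\av{p_i}\le V/q^2$. Let $\zeta_i$ be the point of $[0,z_*+1]$ nearest to $(w_i-t_i)/\gamma$. The three cases give
\[
y_i\ge\min((\eta_i)_+,h)-(T+h)M_i ,
\]
and so $\E[y_i\mid\F_i]\ge\gamma\zeta_i-\ee-(T+h)p_i$. By Eq.~\ref{filter}, $\av y=\gamma z$. Therefore $\av\zeta\le z_*+C(V+\ee)/\gamma$.

Consider the tangent line $\Lambda(\zeta)=\Phi(-z_*)-\varphi(z_*)(\zeta-z_*)$. We have $p_i\ge\Lambda(\zeta_i)$, because $p_i\ge\Phi(-(w_i-t_i)/\gamma)$, the function $\Phi(-\zeta)$ is convex for $\zeta\ge0$, $\Lambda(0)\le1/2$, and $\Lambda(z_*+1)\le0$. Moreover,
\begin{equation}\label{tangent}
\av{\Lambda(\zeta)}\ge\Phi(-z_*)-C\varphi(z_*)(V+\ee)/\gamma .
\end{equation}
Since $\varphi(z_*)\le\gamma$ and $\ee=o(\Phi(-3z_1))$, it follows that $V\ge\Phi(-z_*)/C$. Together with Eqs.~\ref{lowa} and \ref{floor}, this proves the lower bound in (d). For $z>3z_1$, Eq.~\ref{floor} alone suffices.

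{\em Step 4: the constant in (b).} Here $z_*=z<z_2$, $q\to q_c$ and $zp/\gamma\to0$. We may assume $V\le2p$. Fix an integer $n$ and then $0<\varepsilon<c_nq_0$. Call cycle $i$ {\em quiet} if
\[
X_i=\sum_{k\ge1}c_k|Q_{i-k}-q|\le\varepsilon .
\]
This event belongs to $\F_i$. Since $\av{X^2}\le V$, the other cycles have frequency at most $V/\varepsilon^2$. Also $\varphi(z)=O(zp)$ and $\Lambda(\zeta_i)\le\Lambda(0)=O(z^2p)$. By Eq.~\ref{tangent}, the frequency of quiet misfires is at least
\[
\av{\Lambda(\zeta)}-\Lambda(0)V/\varepsilon^2\ge(1-o(1))\,p .
\]
If cycle $i$ is a quiet misfire, then $X_{i+k}\ge c_kq>\varepsilon$ for $1\le k\le n$. The windows $\{i,\dots,i+n\}$ which start at quiet misfires are therefore disjoint.

In such a window put $u_k=Q_{i+k}-q$ and
\[
x_k=t_{i+k}-q+\gamma z=-\sum_{j\ge1}c_j(Q_{i+k-j}-q).
\]
Then $u_0=-q$. Since the $c_j$ decrease, $x_1\ge c_1q-\varepsilon$. If the window contains a second misfire, then $\sum_{k=0}^nu_k^2\ge2q^2\ge Kq^2$. Otherwise $\theta_k=u_k-x_k\ge-\gamma z\ge-\varepsilon$ for $1\le k\le n$ and small $\gamma$.

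For $\beta=1$ this gives $u_1\ge\alpha q-2\varepsilon$. For $\beta=0$ we have $x_{k+1}=\rho x_k-\alpha\ell\theta_k$. With $S_n=\sum_{k=1}^n\rho^{2k-2}$, this recursion gives
\[
\sum_{k=1}^n\rho^{k-1}u_k=S_nx_1+\sum_{j=1}^n\rho^{j-1}\Big[1-\alpha\ell\sum_{k=j+1}^n\rho^{2(k-j)-1}\Big]\theta_j .
\]
The square brackets lie in $[0,1]$, so the left side is at least $S_nc_1q-C\varepsilon$. The Cauchy--Schwarz inequality yields $\sum_{k=1}^nu_k^2\ge S_nc_1^2q^2-C\varepsilon$.

In every case the window contributes at least $Kq^2-C(\varepsilon+\rho^{2n})$ to $\sum(Q-q)^2$. Let $\gamma\to0$, then $\varepsilon\to0$, and then $n\to\infty$. This gives $V\ge(1-o(1))Kq_c^2p$. \qed

\paragraph{Proof of Theorem 2: upper bounds.}
We use injection rules which can be started in any reachable state. For such a rule, an inequality for $\av X$ now refers to the upper or lower limit of the average of $\E X_i$ over its first $N$ cycles, uniformly in the starting state. We put $\|X\|=\av{X^2}^{1/2}$, with the upper limit. A filter $\sum b_kB^k$ multiplies this seminorm by at most $\sum|b_k|$. Terms which refer to cycles before the start are bounded and decay geometrically, so they do not affect the averages.

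\begin{lemma}
Suppose that one rule has $\av Q\ge q$ and another has $\av Q\le q$. Suppose that both have $\av{(Q-q)^2-\nu(Q-q)}\le W$ with the same $\nu$. Then $V_*(q)\le W$.
\end{lemma}

\begin{proof}
Divide time into blocks of lengths $1,2,3,\dots$ Let $\Sigma_n$ be the sum of $\E(Q_i-q)$ over the first $n$ blocks. In block $n$, use the first rule if $\Sigma_{n-1}<0$ and the second otherwise. Then $|\Sigma_n|\le\max(|\Sigma_{n-1}|,An)+o(n)$, so $\Sigma_n=o(n^2)$. The load is therefore $q$, and the term with $\nu$ averages to zero.
\end{proof}

{\em Rule I: constant margin.} For $z_1\le\zeta\le4z_1$, put $J_i=1_{\{\xi_i\le-\zeta\}}$, $p_\zeta=\Phi(-\zeta)$ and $q_\zeta=q_c+\gamma\zeta/(1+c)$. Aim at
\[
w_i=t_i+\gamma\zeta+\omega q_cJ_{i-2}.
\]
Since $\omega q_c<h/4$, the event $\eta_i>h$ has conditional probability $\ee$. Define $r_i$ by
\[
y_i=\gamma\zeta+\gamma\xi_i-q_c(J_i-\omega J_{i-2})+r_i .
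\]
If $J_i=0$ and $\eta_i\le h$, then $r_i=0$. If $J_i=1$, then either the cycle misfires and $y_i=-t_i$, or it fires, in which case $J_{i-2}=1$ and $r_i=q_c$. Thus
\[
|r_i|\le J_i\big(|t_i-q_c|+\gamma|\zeta+\xi_i|+J_{i-2}\big)+C(1+\gamma|\xi_i|)1_{\{\eta_i>h\}} .
\]
In particular $\|y-\gamma\zeta\|=o(1)$. Since $c<1$, Eq.~\ref{filter} gives $\|Q-q_\zeta\|=o(1)$, and hence $\|t-q_c\|=o(1)$. As $J_i$ is independent of $\F_i$, both $\av{|r|}$ and $\|r\|^2$ are $o(p_\zeta)$.

Invert Eq.~\ref{filter}, noting that one of $\rho,\omega$ is zero:
\[
Q-q_\zeta=(1+c(B))^{-1}(\gamma\xi+r)-q_c\,\frac{1-\alpha B}{1-\rho B}\,J .
\]
The last filter has coefficients $1,-c_1,-c_1\rho,-c_1\rho^2,\dots$, whose squares sum to $K$. The $J_i$ are independent. We also have $(1+c)(\av Q-q_\zeta)=-(q_c(1-\omega)+o(1))p_\zeta$. For small $\gamma$, therefore,
\begin{equation}\label{ruleone}
\|Q-q_\zeta\|\le(1+o(1))\,q_c\sqrt{Kp_\zeta}+O(\gamma),\qquad
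q_\zeta-\frac{p_\zeta}{1+c}\le\av Q\le q_\zeta .
\end{equation}

For $z_1\le z\le3z_1$, use $\zeta=z+p/\gamma$ and $\zeta=z$. The two loads lie on opposite sides of $q$, and $p\le\gamma$. Lemma 1 with $\nu=0$ gives
\begin{equation}\label{upb}
V_*(q)^{1/2}\le(1+o(1))\,q_c\sqrt{Kp}+O(\gamma).
\end{equation}
This proves (b).

For $q\le q_1$, use $\zeta=z_1+\Phi(-z_1)/\gamma$. By Eq.~\ref{ruleone}, $\av Q\ge q_1$ and
\[
\av{Q^2-q_1Q}=\av{(Q-q_1)^2+q_1(Q-q_1)}\le C\gamma/z_1 .
\]
As the second rule, aim at $\tau/2$. The engine then fires with probability $\ee$, so $\av Q\le q$ and $\av{Q^2-q_1Q}\le\ee$. For $\nu=q_1-2q$ we have
\[
(Q-q)^2-\nu(Q-q)=Q^2-q_1Q+q(q_1-q).
\]
Lemma 1 now proves (a).

{\em Rule II: constant aim with a guard.} Suppose $z-z_2\to\infty$. Fix $\varepsilon>0$, let $b=q\pm\varepsilon\gamma$, and aim at
\[
w_i=\max(b,\ t_i+\gamma z_2).
\]
The aim is at least $\gamma z_2$ above $t_i$ and at least a positive constant below $a_i$. So $Q_i=f_i$ except with conditional probability $\Phi(-z_2)+\ee=o(\gamma^2)$. Since $|Q_i-f_i|\le C+\gamma|\xi_i|$, it follows that $\|Q-f\|=o(\gamma)$.

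Put $D_i=Q_i-b-\gamma\xi_i$ and $z_b=(1+c)(b-q_c)/\gamma$. Eq.~\ref{threshold} gives $t_i-b=-\gamma z_b-\sum c_k(\gamma\xi_{i-k}+D_{i-k})$. Hence
\[
|D_i|\le|Q_i-f_i|+\gamma\Big(\sum_kc_k|\xi_{i-k}|-(z_b-z_2)\Big)_++\sum_kc_k|D_{i-k}| .
\]
As $z_b-z_2\to\infty$, we obtain $(1-c)\|D\|=o(\gamma)$. The two choices of $b$ thus give loads on opposite sides of $q$, and both have $\|Q-q\|\le(1+\varepsilon+o(1))\gamma$. Lemma 1, followed by $\varepsilon\to0$, proves (c).

The upper bound in (d) follows from (a) for $z\le z_1$, from Eq.~\ref{upb} for $z_1\le z\le3z_1$, and from (c) for $z>3z_1$. \qed

\medskip
Allowing negative commands $v_i$ only strengthens the lower bounds, and the rules above hardly use them. Under Rules I and II, $v_i\ge\tau$ after a lean firing and $v_i\ge\ell a_i-\alpha\ell a_{i-1}=\ell$ after a lean misfire. With the aim $\tau/2$, the command is close to $(1-\alpha)\tau/2$. The exceptions are the first cycles of blocks and a fraction $\ee$ of the others.

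\paragraph{Comparison with constant feed.}
We now return to the strategy $v_i\equiv v$ of Litak {\em et al.} Put $\Gamma=(1+\sum c_k^2)^{1/2}$ and $z_v=(1+c)(v-q_c)/\gamma$.

\begin{proposition}
Let the feed be constant and $\gamma\to0$.
\begin{enumerate}
\item[(a)] If $v\le1-q_0$ and $z_v\ge\Gamma z_2$, then $\|Q-v\|=(1+o(1))\gamma$.
\item[(b)] If $v$ is fixed and $1<v<1+(1-\alpha)(R-1)$, then $\|Q-1\|=\ee$, with constants depending also on $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit geometrically decaying initial terms. The difference $\Delta_i=f_i-a_i$ obeys $\Delta_i=\alpha\Delta_{i-1}+v-1+\gamma\xi_i$, whether or not the cycles fire. It is normal, with mean $(v-1)/(1-\alpha)$ and variance $O(\gamma^2)$.

In case (b), both $\Delta_{i-1}$ and $\Delta_i$ lie in $(0,R-1)$ with probability $1-\ee$. Then both cycles burn all their air, and $Q_i=a_i=1$.

In case (a), $\Delta_i<0$ with probability $1-\ee$. Let $U=f-Q$. Eqs.~\ref{model} and \ref{filter} give
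\[
Q=v+\gamma\xi-(1-\alpha B)U,\qquad
\eta=\gamma z_v+\gamma(1+c(B))\xi+(\rho B+\omega B^2)U .
\]
The negative parts satisfy $U_i^-\le\alpha U_{i-1}^-+(v+\gamma\xi_i)^-$, so $\|U^-\|=\ee$. Hence $U_{i-1},U_{i-2}\ge-\gamma^2$ with probability $1-\ee$. The variable $(1+c(B))\xi$ has variance $\Gamma^2$, so lean misfires have probability at most $\Phi(-z_2+\gamma)+\ee=o(\gamma^2)$. Now $U_i=0$ after a lean firing, $U_i\le T$ after a lean misfire, and $U_i\le A+\Delta_i$ when $\Delta_i\ge0$. Thus $\|U\|=o(\gamma)$, which proves (a).
\end{proof}

Constant feed therefore reaches the noise floor once $z_v\ge\Gamma z_2$. By Theorem 2(d), no strategy has $V=O(\gamma^2)$ when $z\le(1-\varepsilon)z_2$ with a fixed $\varepsilon>0$. For weak noise, feedback can shorten the necessary distance from the lean limit by at most the factor $\Gamma$. For the two residual fractions used by Litak {\em et al.}, $\Gamma\approx1.003$ ($\alpha=0.08$) and $\Gamma\approx1.013$ ($\alpha=0.16$).

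\paragraph{Smooth combustion curves.}
Litak {\em et al.} suggested replacing the sharp edges by exponential ones, which they thought responsible for the chaos in earlier models. Keep Eq.~\ref{model}, but let
\[
Q_i=a_iG(f_i/a_i),
\]
where $G:\mathbb R\to[0,1]$ is Lipschitz and vanishes on $(-\infty,0]$.

\begin{theorem}
Fix $0<q<\sup G$ and put $a_q=(1-\alpha q)/(1-\alpha)$. Suppose that $G=q/a_q$ has finitely many roots, that $G$ is $C^1$ with nonzero slope near each of them, and that $|G-q/a_q|$ is bounded away from zero outside every neighbourhood of the roots. Let $S$ be the least value of $|G'|$ at a root. Then $V_*(q)=(S^2+o(1))\gamma^2$ as $\gamma\to0$.
\end{theorem}

\begin{proof}
Since $a_i-a_q=-\sum_{k\ge1}\alpha^k(Q_{i-k}-q)$, a variance $O(\gamma^2)$ implies $\|a-a_q\|=O(\gamma)$.

For the lower bound we may assume $V=O(\gamma^2)$. Then $a_i$ lies in any fixed neighbourhood of $a_q$ with frequency $1-o(1)$. Fix $0<\varepsilon<S$ and take this neighbourhood small. The roots $f^{(j)}$ of $a_iG(f/a_i)=q$ are then uniformly separated, and for some $\varepsilon'>0$,
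\[
|Q_i-q|\ge\min\big\{(S-\varepsilon)\min_j|f_i-f^{(j)}|,\ \varepsilon'\big\}.
\]
Except with exponentially small probability, $\gamma|\xi_i|$ is less than a quarter of the separation. On that event, after reducing $\varepsilon'$, the bound holds with only the root nearest to $w_i$. The argument for Eq.~\ref{floor} gives $V\ge(1-o(1))(S-\varepsilon)^2\gamma^2$.

For the upper bound take $b=q\pm\varepsilon\gamma$, and aim at a solution of $a_iG(w_i/a_i)=b$. One exists because $0<b/a_i<\sup G$. When $a_i$ is near $a_q$, choose it on the branch through a root $x_*$ with $|G'(x_*)|=S$. The Lipschitz condition gives $|Q_i-b|=O(\gamma|\xi_i|)$, so $\|a-a_q\|=O(\gamma)$. By continuity of $G'$ at $x_*$ and the same domination, $\|Q-b-\gamma G'(x_*)\xi\|=o(\gamma)$. Apply Lemma 1 with $\nu=0$ and let $\varepsilon\to0$.
\end{proof}

\section{Conclusions}

\noindent
We have determined how much of the cyclic variability in the two fluid model is unavoidable. For weak noise, the variance is exponentially small in the rich range of Proposition 1. In a moderately lean mixture the best controller passes the injection noise on unchanged. Near the lean limit every controller amplifies it, according to Eq.~\ref{limitlaw}. Below the shifted limit $q_1$, the asymptotically optimal strategy alternates long blocks of firing with long blocks without combustion. The lower bounds allow perfect knowledge of the past and unlimited fuel, so they also cover controllers with delayed or noisy sensors.

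With a fixed smooth curve the outcome is different. The least variance is then set by the local slope alone. Any period doubling or chaos of the uncontrolled map can be removed, and contributes nothing to it at leading order.

The results have limitations. In two windows of $z$, of widths about $1/z_1$ near $z_1$ and about one near $z_2$, Theorem 2 fixes $V_*$ only up to a constant factor. Its expansion parameter is logarithmic, so at 10\% noise the quantitative statement to use is Theorem 1. The noise amplitude was taken independent of the command. Finally, we have not treated the crossover between Theorems 2 and 3, where the width of the combustion edge is comparable with $\gamma$.

\section*{References}

\noindent
\AA str\"om, K.J., 1970, {\em Introduction to stochastic control theory}, Academic Press, New York.
\\ \\
Davis Jr., L.I., Daw, C.S., Feldkamp, L.A., Hoard, J.W., Yuan, F. and Connolly, F.T., 1999, ``Method of controlling cyclic variation in engine combustion'', US Patent 5,921,221.
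\\ \\
Daw, C.S., Finney, C.E.A., Green Jr., J.B., Kennel, M.B., Thomas, J.F. and Connolly, F.T., 1996, ``A simple model for cyclic variations in a spark-ignition engine'', {\em SAE Paper} 962086.
\\ \\
Daw, C.S., Kennel, M.B., Finney, C.E.A. and Connolly, F.T., 1998, ``Observing and modeling nonlinear dynamics in an internal combustion engine'', {\em Physical Review} E {\bf 57}, 2811--2819.
\\ \\
He, P. and Jagannathan, S., 2005, ``Neuro-controller for reducing cyclic variation in lean combustion spark ignition engine'', {\em Automatica} {\bf 41}, 1133--1142.
\\ \\
Heywood, J.B., 1988, {\em Internal combustion engine fundamentals}, McGraw-Hill, New York.
\\ \\
Hunter, W.G. and Kartha, C.P., 1977, ``Determining the most profitable target value for a production process'', {\em Journal of Quality Technology} {\bf 9}, 176--181.
\\ \\
Litak, G., Wendeker, M., Krupa, M. and Czarnigowski, J., 2005, ``A numerical study of a simple stochastic/deterministic model of cycle-to-cycle combustion fluctuations in spark ignition engines'', {\em Journal of Vibration and Control} {\bf 11}, 371--379; arXiv:nlin/0405054.
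\\ \\
Maldonado, B.P., Kaul, B.C., Schuman, C.D., Young, S.R. and Mitchell, J.P., 2021, ``Next-cycle optimal fuel control for cycle-to-cycle variability reduction in EGR-diluted combustion'', {\em IEEE Control Systems Letters} {\bf 5}, 2204--2209.
\\ \\
Maldonado, B.P., Kaul, B.C., Schuman, C.D., Young, S.R. and Mitchell, J.P., 2022, ``Next-cycle optimal dilute combustion control via online learning of cycle-to-cycle variability using kernel density estimators'', {\em IEEE Transactions on Control Systems Technology} {\bf 30}, 2433--2449.
\\ \\
Vance, J.B., Kaul, B.C., Jagannathan, S. and Drallmeier, J.A., 2008, ``Output feedback controller for operation of spark ignition engines at lean conditions using neural networks'', {\em IEEE Transactions on Control Systems Technology} {\bf 16}, 214--228.

\end{document}
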